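# One reduction proves the Possible Winner dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Possible Winner is solvable in polynomial time for plurality and veto, and is NP-complete for every other non-trivial pure scoring rule. Previous proofs divide the rules into families and give a separate reduction for each. We give a single short reduction from 3-Dimensional Matching, with one partial vote per triple and one correctness argument. It covers winners and unique winners, includes the rule $(2,1,\dots,1,0)$, and allows exponentially large scores. The only outside results used are the NP-completeness of 3-Dimensional Matching and the polynomial-time solvability of bipartite matching.

## 1. The theorem

A *scoring rule* provides, for each number $m$ of candidates, an integer vector $\alpha_1\ge\dots\ge\alpha_m$ computable in time polynomial in $m$. A linear vote gives $\alpha_s$ points to the candidate in position $s$. The candidates with the highest total score win.

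Vectors that differ by positive scaling and an additive constant are identified. *Plurality* has the vectors $(1,0,\dots,0)$, and *veto* has the vectors $(1,\dots,1,0)$. A rule is *non-trivial* if none of its vectors of length at least 2 is constant. It is *pure* if each vector arises from the previous one by inserting one entry.

An instance of **Possible Winner** [7] consists of a candidate set, a list of partial orders on it (the votes), and a candidate $c$. The question is whether the votes can be extended to linear orders so that $c$ wins. In the *unique-winner* version, $c$ must be the only winner.

Call a vector *easy* if it has the form $(a,b,\dots,b)$ or $(a,\dots,a,b)$ with $a\ge b$. Call it *hard* otherwise.

**Theorem 1.** *The following hold in both the winner and the unique-winner version.*

1. *Possible Winner is NP-complete for every scoring rule, pure or not, whose sufficiently long vectors are all hard.*
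2. *In particular, it is NP-complete for every non-trivial pure scoring rule other than plurality and veto.*
3. *It is solvable in polynomial time for plurality and veto.*

This contains the main theorem of Betzler and Dorn [2, Theorem 6], their version for non-pure rules [2, Theorem 5], and the case $(2,1,\dots,1,0)$ that they left open.

## 2. Previous proofs and what is new

Xia and Conitzer [8] proved hardness for a class of rules that includes Borda.

Betzler and Dorn [2] proved Theorem 1 except for the vector $(2,1,\dots,1,0)$. They combine nine hardness lemmas and theorems, based on Exact Cover by 3-Sets and Multicolored Clique. Their cases depend on the number of distinct scores, the location of long constant stretches, and ratios between scores. Baumeister and Rothe [1] settled the remaining rule by a reduction from Hitting Set.

Dey and Misra [4] gave shorter proofs, with sharp bounds on the number of undetermined pairs per vote. Their results are for the subclass of "smooth" rules, which they divide into five families.

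The simplest complete proof that I know of is by Chakraborty and Kolaitis [3]. It works even when every vote is a *partial chain*, that is, a linear order on a subset of the candidates. It uses a general lemma for prescribing scores and three reductions from 3-Dimensional Matching:

- one for 2-approval, which is then extended to the other hard two-valued rules;
- one for three-valued rules, which is then extended to rules with any larger bounded number of values;
- one for rules with an unbounded number of values.

**What is new.** Theorem 1 is known, and the contribution here is its proof. Every hard vector admits a partial vote with the same three kinds of outcome: no transfer of points, a first transfer, or the first transfer together with a second. This property alone encodes 3-Dimensional Matching, whatever the sizes of the transfers. As a result:

- There is one reduction and one correctness argument. The only case distinction is in setting up the partial vote, and each of its two cases is checked in a few lines.
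- The reduction works with any one hard vector of length at least $3n+3$, where $n$ is the size of the matching sought. It needs no distinction between bounded and unbounded rules, no search for many equal or many distinct scores, and no cases on score ratios.
- No general lemma for prescribing scores is needed. The linear votes just balance the partial votes and perform the two transfers in reverse.

Section 5 recovers the partial-chain theorem of [3] from the same reduction, so the simplification does not come from proving a weaker statement.

**Borrowed ideas.** Letting a candidate slide along a fixed chain goes back to [8]. Cyclic blocks with one swap are from [2], as are the algorithms for plurality and veto. For 2-approval, our partial vote is essentially that of [3]. Reductions from 3-Dimensional Matching that use two successive score decreases of equal size appear in [4] and in the work of Kenig [6]. I claim no novelty for these ingredients individually.

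## 3. The reduction

An instance of **3-Dimensional Matching** consists of disjoint sets
$$X=\{x_1,\dots,x_n\},\qquad Y=\{y_1,\dots,y_n\},\qquad Z=\{z_1,\dots,z_n\}$$
and a set of triples $T\subseteq X\times Y\times Z$. A *perfect matching* is a subset of $T$ that covers every element exactly once. Deciding whether one exists is NP-complete [5, problem SP1].

Fix such an instance and a hard vector $\alpha$ of length $m\ge 3n+3$. The candidates are the elements of $X\cup Y\cup Z$, three further candidates $c,d,e$, and $m-3n-3$ fillers. The distinguished candidate is $c$.

### 3.1 The partial votes

Call a position $s<m$ a *drop* if $\delta_s:=\alpha_s-\alpha_{s+1}$ is positive. Since $\alpha$ is hard, it has either at least two drops, or exactly one drop $j$, with $2\le j\le m-2$. Define positions $i<j$, amounts $p,q>0$, and a partner $z^*$ for each $z\in Z$ as follows.

| | positions $i<j$ | $p$ | $q$ | $z^*$ |
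|---|---|---|---|---|
| at least two drops | the last two drops | $\delta_j$ | $\delta_i$ | $z$ itself |
| one drop | $j$ is the drop, $i=j-1$ | $\delta_j$ | $\delta_j$ | $d$ |

For a triple $t=(x,y,z)\in T$, call the one or two candidates in $\{z,z^*\}$ *free*. Let $H_t$ be any linear order of all other candidates with $x$ in position $i$ and $y$ in position $j$. Position $j$ exists in $H_t$, because $j\le m-1$ in the first row of the table and $j\le m-2$ in the second.

The partial vote $P_t$ is the chain $H_t$ together with the requirement that the free candidates come after the first $i-1$ members of $H_t$. Its *base extension* $B_t$ appends the free candidates to the end of $H_t$, in any fixed order.

**Lemma.** *Replacing $B_t$ by any extension of $P_t$ changes the scores in one of the following ways, and each can occur.*

- *Outcome 0: nothing changes.*
- *Outcome 1: $y$ gives $p$ points to $z$ or to $z^*$.*
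- *Outcome 2: $y$ gives $p$ points to $z$, and $x$ gives $q$ points to $z^*$.*

*Proof.* Suppose there are at least two drops. An extension moves $z$ from the last position to a position $s\ge i$, and every candidate it passes moves down one place. Such a candidate loses points only if it stood on a drop, and $z$ gains those points. The only drops from position $i$ onward hold $x$ and $y$. So $s>j$ gives outcome 0, $i<s\le j$ gives outcome 1, and $s=i$ gives outcome 2.

Suppose there is one drop. Then only the set of the top $j$ candidates matters. It always contains the first $j-2$ members of $H_t$, and never a member after $y$. Since $x$ precedes $y$, its other two elements are $\{x,y\}$ (outcome 0), $\{x,z\}$ or $\{x,d\}$ (outcome 1), or $\{z,d\}$ (outcome 2). ∎

### 3.2 The linear votes

The $m$ cyclic shifts of a linear order give every candidate the same total. Now take an order with $u$ on a drop $s$ and $v$ in position $s+1$. Form its $m$ cyclic shifts, and swap $u$ and $v$ in the unshifted order only. Compared with equal totals, this block of $m$ votes *transfers $\delta_s$ points from $u$ to $v$* and affects no one else.

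Let $g$ be the smallest positive $\delta_s$, so that $g\le p$ and $g\le q$. Put $\varepsilon=0$ in the winner version and $\varepsilon=g$ in the unique-winner version. The election consists of the votes $P_t$ for $t\in T$ and the following linear votes:

- **(a)** for each $t\in T$, the $m-1$ cyclic shifts of $B_t$ other than $B_t$;
- **(b)** for each $k=1,\dots,n$, a block transferring $p$ points from $z_k$ to $y_k$, and a block transferring $q$ points from $z_k^*$ to $x_k$;
- **(c)** in the unique-winner version only, a block transferring $g$ points from $e$ to $c$.

There are at most $m(|T|+2n+1)$ votes, however large the scores are, and they can be written down in polynomial time.

The *excess* of a candidate is its score minus the average score. The average does not depend on how the votes are extended. If every $P_t$ is extended to $B_t$, these votes and (a) together give everyone the same total. Hence, in any extension, **the excesses are obtained by starting from zero and applying the transfers (b), the transfer (c) if present, and one outcome of the Lemma per triple.** In particular, $c$ always has excess $\varepsilon$.

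### 3.3 Correctness

We show that $T$ contains a perfect matching if and only if $c$ wins in some extension. Here "wins" refers to whichever version is under consideration.

Suppose $M$ is a perfect matching. Choose outcome 2 for the triples in $M$ and outcome 0 for the others. This exactly undoes the transfers (b). So $c$ has excess $\varepsilon$ and everyone else has excess at most 0, and $c$ wins.

Conversely, suppose $c$ wins in some extension. In either version, every other candidate has excess less than $g$, and hence less than both $p$ and $q$. Let $M$ be the set of triples with outcome 2. Note that no outcome takes points from a member of $Z\cup\{d\}$.

1. **$M$ covers $X$.** Each $x\in X$ received $q$ points in (b), so it must lose points. It can do so only through outcome 2 of a triple containing it. In particular, $|M|\ge n$.

2. **$M$ covers each $z\in Z$ at most once.** One triple of $M$ containing $z$ returns everything that $z$ gave away in (b). A second would raise its excess to at least $p$. With step 1, this shows that $|M|=n$ and that $M$ covers each element of $X\cup Z$ exactly once.

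3. **Outcome 1 never occurs.** By step 2, the triples of $M$ return to each member of $Z\cup\{d\}$ exactly what it gave away in (b). An outcome 1 would therefore raise the excess of one of them to at least $p$.

4. **$M$ covers $Y$.** Each $y\in Y$ received $p$ points in (b), so it must lose points. By step 3, it lies in a triple of $M$. Since $|M|=n$, each $y$ is covered exactly once.

Thus $M$ is a perfect matching. ∎

## 4. Proof of Theorem 1

**Part 1.** The problem is in NP: guess the extensions and add up the scores. If all vectors of length at least $m_0$ are hard, apply Section 3 with $m=\max(m_0,3n+3)$.

**Part 2.** Suppose a non-trivial pure rule has infinitely many easy vectors. Then one of the forms $(a,b,\dots,b)$ and $(a,\dots,a,b)$, with $a\ge b$, occurs at infinitely many lengths. Each form is preserved when an entry is deleted. By purity, every vector of the rule therefore has that form. By non-triviality, the rule is plurality or veto. So Part 1 applies to every other non-trivial pure rule.

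**Part 3.** Assume $m\ge2$. Put $\eta=0$ in the winner version and $\eta=1$ in the unique-winner version. Call the candidates other than $c$ *rivals*. A candidate can be placed first in a vote exactly when it is maximal there, and last exactly when it is minimal.

For plurality, place $c$ first wherever it is maximal. Doing so never hurts $c$ or helps a rival. Say this happens in $w$ votes. Each remaining vote must be assigned to one of its maximal candidates, with at most $w-\eta$ votes per rival. Reject if $w<\eta$. Otherwise make $w-\eta$ copies of each rival, and test for a bipartite matching that covers the remaining votes.

For veto, place $c$ last only where it is the sole minimal candidate. Again this never hurts $c$ or helps a rival. Say this happens in $w$ votes. Each rival must be last in at least $w+\eta$ of the remaining votes. Make $w+\eta$ copies of each rival, join them to the votes in which that rival is minimal, and test for a matching that covers all copies. Any remaining unmatched vote can place an arbitrary minimal rival last. ∎

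This completes the proof of the dichotomy.

## 5. Supplement: partial chains

The same reduction also gives the stronger theorem of Chakraborty and Kolaitis [3].

**Theorem 2.** *Parts 1 and 2 of Theorem 1 hold even if every vote is a partial chain that omits at most two candidates. If all sufficiently long vectors have at least three distinct values, at most one omitted candidate per vote suffices.*

*Proof.* In Section 3, replace $P_t$ by the bare chain $H_t$, so that the free candidates may go anywhere. If there is a drop before $i$, let $h$ be the last such drop, and choose every $H_t$ to have $c$ in position $h$.

Every extension of $P_t$ is still available, so a perfect matching still lets $c$ win. For the converse, it suffices to show that when $c$ wins, every vote $H_t$ has one of the outcomes of the Lemma.

With one drop, the proof of the Lemma applies unchanged. With at least two drops, a new outcome arises only if $h$ exists and $z$ moves to position $h$ or earlier. This costs $c$ at least $g$ points. Candidate $c$ cannot regain them, since no member of a chain ever stands higher than in the base extension. Its excess is then at most $\varepsilon-g$. This is negative in the winner version and zero in the unique-winner version. But a winner scores at least the average, and a unique winner scores strictly more. So no new outcome occurs when $c$ wins.

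Finally, a vector with at least three distinct values has at least two drops, and then $H_t$ omits only $z$. ∎
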